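\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}

\title{Oscillation of sigmoid sums with arbitrary slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sigmoid sum is a constant plus a linear combination of $k$ functions $\tanh(ax+b)$. Descartes' rule of signs leaves room for exponentially many oscillations of such a function, and polynomial bounds have so far required restrictions on the slopes or on the coefficients.

With no restriction on any parameter, we prove that the total variation of a sigmoid sum $F$ on the real line is at most $Ck^4\log^3k\,\sup|F|$. We also prove that the equation $F(x)=c$ has at most $Ck^4\log^3k$ solutions for all $c$ outside a set that occupies at most a fraction $e^{-k^3}$ of the range of $F$. As a consequence, there are sigmoid networks with one input and $n$ hidden layers of width two whose uniform approximation on $[-1,1]$ by a single hidden layer requires exponentially many units, however large the weights.
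\end{abstract}

\maketitle

\section{Introduction}

\noindent The functions considered here are those computed by a neural network with one real input and one hidden layer of logistic units. We label a unit by a point $p=\xi+ih$ of the upper half plane, and write
$$\sigma_p(z)=\tanh\frac{\pi(z-\xi)}{2h}.$$
Up to an affine change of its values, every nonconstant function $\tanh(ax+b)$ or $1/(1+e^{ax+b})$ with real $a,b$ is of this form. The poles of $\sigma_p$ are the points $p^{(m)}=\xi+imh$ with $m$ odd, and each has residue $2h/\pi$. We say that $p^{(m)}$ lies in \emph{row} $m$.

\begin{dfn}
A \emph{sigmoid sum} with $k$ units is a function
$$F=c_0+c_1\sigma_{p_1}+\ldots+c_k\sigma_{p_k},\qquad c_j\in\R,\quad p_j=\xi_j+ih_j,\quad h_j>0.$$
We put $\|F\|=\sup_\R|F|$, $\ \osc F=\sup_\R F-\inf_\R F$, and $\Var_IF=\int_I|F'|$.
\end{dfn}

Coefficients may vanish, so we can always assume $k\ge2$. The letter $C$ denotes positive absolute constants, not necessarily the same at each occurrence.

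How often can such a function oscillate? After clearing denominators, the equation $F(x)=c$ becomes an exponential sum with $2^k$ terms. If $F$ is nonconstant, it therefore has fewer than $2^k$ solutions. Khovanskii's theory \cite{Kh}, applied to networks in \cite{KM} and \cite{BS}, also gives bounds that are at least exponential in $k$. For the activation $\arctan$ the bound in \cite{BS} is polynomial, and one would like the same for $\tanh$.

Lezeau and Lotz \cite{LL} obtain polynomial bounds, also in several variables, when the slopes are rational with a common denominator and bounded numerators. The Wronskian method of \cite{KPT} and \cite{BKLNZ} gives polynomial bounds for sums of functions with rational logarithmic derivatives, but sigmoids are not of this kind. If the $c_j$ are of controlled size, one can replace each unit by a spline, compare \cite{DS}. In general, however, the units may cancel to any precision. Here are three ways in which this happens. We shall return to them later.

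\medskip
{\sc Examples.} ({\it i}\,) The difference quotient
$$t^{1-k}\sum_{j=0}^{k-1}(-1)^j\binom{k-1}{j}\sigma_{jt+i}$$
stays bounded as $t\to0$, while its coefficients tend to infinity.

\smallskip
({\it ii}\,) Let $k\ge4$, and let $\omega$ be a primitive root of unity of order $k-1$. Put $p_j=i+t\omega^j$ and $c_j=1/h_j$ for $1\le j<k$, and let $p_k=i$, $c_k=1-k$. At a fixed point away from the poles, the principal parts in row $1$ add up to $O(t^{k-1})$. Those in row $3$ add up to a quantity of exact order $t^2$. So the poles nearest to the real line do not determine the size of the sum.

\smallskip
({\it iii}\,) In $3\sigma_i-\sigma_{3i}$, every pole of the first unit in a row divisible by $3$ is cancelled by the second unit. Thus units that are far from each other can interfere as well.

\medskip
Our aim is to bound the oscillation of $F$ by a polynomial in $k$, for arbitrary slopes, shifts and coefficients. We group nearby units into clusters and show that, although cancellation inside a cluster is unlimited, cancellation between clusters is limited to a factor $\exp(Ck^3\log^2k)$. This is Theorem~\ref{sep}. The idea of recognizing units by their complex poles is known from Fefferman's uniqueness theorem for networks \cite{F}. What we add is an estimate that is uniform in all the parameters.

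Theorem~\ref{levels} then gives polynomial bounds for the total variation of $F$, and for the number of solutions of $F(x)=c$ outside an exponentially small set of levels $c$. We do not prove a polynomial bound at \emph{every} level, and that question remains open.

The oscillation bound has a consequence for the comparison of deep and shallow networks. Telgarsky \cite{T} separated them by counting oscillations in one variable, and his theorem concerns piecewise polynomial activations. The separation of Eldan and Shamir \cite{ES} covers sigmoids, but it needs the number of inputs to grow. For sigmoid networks with one input and unrestricted weights, Descartes' rule only shows that about $n$ hidden units are needed to imitate $n$ layers. Theorem~\ref{depth} raises this to $2^{n/4}$, up to a power of $n$.

\section{Clusters and their moments}

\noindent We first fix some constants depending on $k$. Let $M$ be the $3k$-th odd prime, so that $M\le Ck\log k$ by Chebyshev's estimate, and put
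$$K=4kM,\qquad \varrho=\frac1{500kK},\qquad \delta=\frac{\varrho}{4kM^2},\qquad A=\Bigl(\frac3\varrho\Bigr)^{2k}.$$
Then $\log K$ and $\log(1/\delta)$ are at most $C\log k$, and $\log A\le Ck\log k$.

\begin{dfn}
Join the indices $j$ and $l$ by an edge if $|p_j-p_l|\le\delta\min(h_j,h_l)$. A \emph{cluster} $\cC$ is a connected component of this graph. Its \emph{base point} $p=\xi+ih$ is a chosen point $p_j$, $j\in\cC$, of least height. We write
$$G_\cC=\sum_{j\in\cC}c_j\sigma_{p_j},\qquad \kappa_\cC=\sum_{j\in\cC}c_j,$$
and we call $\zeta=(z-\xi)/h$ the \emph{local coordinate} of $\cC$.
\end{dfn}

All heights in a cluster are at most $(1+\delta)^kh\le2h$. Hence, for $j\in\cC$,
\begin{equation}\label{small}
p_j=p+h(u_j+iv_j),\qquad |u_j|\le2k\delta,\quad 0\le v_j\le 2k\delta,
\end{equation}
where $2k\delta\le\varrho/2$. In view of Example ({\it i}\,), we measure a cluster by its moments instead of its coefficients.

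\begin{dfn}
The \emph{moments} and the \emph{size} of $\cC$ are
$$\mu_{ab}=\sum_{j\in\cC}c_j(1+v_j)\,u_j^av_j^b,\qquad s(\cC)=\max_{0\le a,b<k}|\mu_{ab}|.$$
\end{dfn}

\begin{lem}
If $g$ is holomorphic near the closed bidisc $|u|,|v|\le\varrho$, then
$$\Bigl|\sum_{j\in\cC}c_j(1+v_j)\,g(u_j,v_j)\Bigr|\le A\,s(\cC)\max_{|u|,|v|\le\varrho}|g|.$$
\end{lem}

\begin{proof}
Number the cluster $1,\ldots,n$. Newton's interpolation formula in each variable, with repeated nodes allowed, shows that $g$ agrees at every point $(u_j,v_j)$ with
$$\sum_{0\le a,b<n}g_{ab}\prod_{l\le a}(u-u_l)\prod_{l\le b}(v-v_l),$$
where the $g_{ab}$ are divided differences. Cauchy's formula on $|u|=|v|=\varrho$ and (\ref{small}) give $|g_{ab}|\le4(2/\varrho)^{a+b}\max|g|$. The absolute values of the coefficients of the double product add up to at most $(3/2)^{a+b}$. It remains to note that $4\bigl(\sum_{a<k}(3/\varrho)^a\bigr)^2\le A$.
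\end{proof}

We shall need to estimate $G_\cC$ on certain horizontal lines, and in the region
$$D=\bigl\{\,\zeta\,;\ |\im\zeta|\le\tfrac12\max(1,|\re\zeta|)\,\bigr\}.$$

\begin{pro}\label{upper}
Suppose that the local coordinate of $z$ either lies in $D$, or satisfies
\begin{equation}\label{line}
|\im\zeta|\le2K\quad\text{and}\quad\bigl|\cos\bigl(\tfrac\pi2\im\zeta\bigr)\bigr|\ge\frac1{15k}.
\end{equation}
Then no unit of $\cC$ has a pole at $z$, and $|G_\cC(z)|\le60kA\,s(\cC)$. If $\zeta\in D$ and $|\re\zeta|\ge1$, then also
$$|G_\cC(z)-\kappa_\cC\sgn\re\zeta|\le2A\,s(\cC)\,e^{-|\re\zeta|}.$$
\end{pro}

\begin{proof}
We have $\sigma_{p_j}(z)=\tanh w(u_j,v_j)$, where $w(u,v)=\frac\pi2(\zeta-u)/(1+v)$. On the bidisc of the lemma, $|1+v|\ge1/2$ and
\begin{equation}\label{w}
\bigl|w-\tfrac\pi2\zeta\bigr|\le\pi\varrho\,(|\zeta|+1).
\end{equation}
We use the elementary bounds $|\tanh w|\le1/|\cos\im w|$ and $|\tanh w|\le\coth|\re w|$.

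Assume (\ref{line}). If $|\re\zeta|\le2K+1$, the right side of (\ref{w}) is at most $5\pi\varrho K<1/(30k)$, and so $|\tanh w|\le30k$. If $|\re\zeta|>2K+1$, it is at most $2\pi\varrho|\re\zeta|$, so that $|\re w|\ge1$ and $|\tanh w|\le2$. The lemma, applied to $g=(\tanh w)/(1+v)$, gives the first estimate.

The points of $D$ with $|\re\zeta|\le1$ satisfy (\ref{line}). At the points of $D$ with $|\re\zeta|\ge1$ we have $|\zeta|+1\le3|\re\zeta|$. By (\ref{w}), $\re w$ then has the sign of $\re\zeta$, and $|\re w|\ge|\re\zeta|$. Hence
$$|\tanh w-\sgn\re\zeta|\le\frac2{e^{2|\re\zeta|}-1}\le e^{-|\re\zeta|}.$$
Both estimates now follow from the lemma, the second one with $g=(\tanh w-\sgn\re\zeta)/(1+v)$.
\end{proof}

\section{Separation of the clusters}

\noindent We now reverse the direction of the estimates, and recover the moments from the values of $F$ on the real line. Order the clusters $\cC_1,\ldots,\cC_r$ by nondecreasing height of their base points. The moments of a cluster will be read off from residues along those rows that no later cluster disturbs.

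\begin{dfn}
Let $\cC_q$ have base height $h$. An odd prime $m\le M$ is \emph{free} for $\cC_q$ if every pole of every unit in $\cC_{q+1},\ldots,\cC_r$ has distance more than $\delta h$ from all the points $p_j^{(m)}$, $j\in\cC_q$.
\end{dfn}

\begin{pro}\label{free}
Every cluster has at least $2k$ free primes.
\end{pro}

\begin{proof}
There are $3k$ odd primes up to $M$, so it suffices to show that a unit $l$ from a later cluster obstructs at most one of them. Suppose that $|p_l^{(m')}-p_j^{(m)}|\le\delta h$ for some $j\in\cC_q$. Both $h_j$ and $h_l$ are at least $h$, and $j,l$ are not joined by an edge. Therefore
$$|p_l^{(m)}-p_j^{(m)}|\ge|p_l-p_j|>\delta h,$$
which shows that $m'\ne m$. By (\ref{small}) we have $|m'h_l-mh|\le3kM\delta h<h$. Since $h_l\ge h$ and $m\ge3$, this gives
$$0<m'<m\qquad\text{and}\qquad\Bigl|\frac{m'}m-\frac h{h_l}\Bigr|\le kM\delta.$$
Two such fractions with different prime denominators differ by at least $M^{-2}$. As $2kM\delta<M^{-2}$, they cannot both occur.
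\end{proof}

\begin{thm}\label{sep}
There is a number $\nu\le Ck^3\log^2k$, depending only on $k$, with the following property. If $F$ has $k$ units and $\|F\|\le1$, then each of its clusters satisfies
\begin{equation}\label{bounds}
|G_\cC|\le e^\nu\quad\text{for }\zeta\in D,\qquad\quad
\int_{|\zeta|\ge T}|G_\cC'(x)|\,dx\le e^{\nu-T}\quad\text{for }T\ge2.
\end{equation}
\end{thm}

\begin{proof}
Put $S_q=\max\{1,s(\cC_1),\ldots,s(\cC_q)\}$, with $S_0=1$, and let $S=S_r$. At this point we only know that $S$ is finite. We are going to prove that
\begin{equation}\label{step}
S_q\le Q\,S_{q-1}\,S^{1/(2k)},\qquad\text{where }Q=\exp(Ck^2\log^2k).
\end{equation}
Multiplying these inequalities for $q=1,\ldots,r$ gives $S\le Q^kS^{1/2}$, that is, $S\le Q^{2k}$. The first bound in (\ref{bounds}) then follows from Proposition~\ref{upper}. So does the second one, by Cauchy's estimate on discs of radius $1/2$ in the coordinate $\zeta$.

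\smallskip
To prove (\ref{step}), fix $q$, let $p=\xi+ih$ be the base point of $\cC_q$, and consider
$$F_q=F-\sum_{l<q}G_{\cC_l}=c_0+\sum_{l\ge q}G_{\cC_l}.$$
Write $A_1=61k^2A$. Proposition~\ref{upper} on the real line gives
\begin{equation}\label{bottom}
\|F_q\|\le A_1S_{q-1}\qquad\text{and}\qquad|c_0|\le A_1S.
\end{equation}

Next we choose $Y\in[Kh,2Kh]$ such that (\ref{line}) holds on the line $\im z=Y$ for each of the clusters $\cC_q,\ldots,\cC_r$. Let $h'\ge h$ be the base height of one of them. The first condition in (\ref{line}) is automatic. The argument $\pi Y/(2h')$ of the cosine runs through an interval $[\alpha,2\alpha]$, and no value of $Y$ is excluded if $\alpha\le1/2$. Otherwise the excluded arguments lie in at most $\alpha/\pi+2$ intervals of length $\pi/(15k)$. They thus make up a proportion at most $(1+4\pi)/(15k)<1/k$. A suitable $Y$ therefore exists, and Proposition~\ref{upper} yields
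\begin{equation}\label{top}
|F_q(z)|\le2A_1S\qquad\text{for }\im z=Y.
\end{equation}

Let $B(z)=\prod(z-\beta)/(z-\bar\beta)$, where $\beta$ runs through the poles in the strip $0<\im z<Y$ of all the units in $\cC_q,\ldots,\cC_r$. The product $F_qB$ is holomorphic and bounded in the closed strip, and $|B|\le1$ there. Since $2Mh/Y\le1/(2k)$, the three lines theorem together with (\ref{bottom}) and (\ref{top}) gives
\begin{equation}\label{three}
|F_q(z)B(z)|\le2A_1\,S_{q-1}\,S^{1/(2k)}\qquad\text{for }0\le\im z\le2Mh.
\end{equation}

Suppose that such a point $z$ has distance at least $\delta h/2$ from every $\beta$. We estimate
$$|B(z)|^{-2}=\prod_\beta\Bigl(1+\frac{4\im z\,\im\beta}{|z-\beta|^2}\Bigr).$$
Each unit has at most $2M$ poles with $0<\im\beta\le4Mh$, and each of these contributes a factor at most $1+128M^2/\delta^2$. A higher pole, lying in row $m\le2K$, satisfies $|z-\beta|\ge\frac12\im\beta$ and $\im\beta\ge mh$. It therefore contributes at most $1+32M/m$. Altogether,
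\begin{equation}\label{blaschke}
-\log|B(z)|\le CkM\log k\le Ck^2\log^2k.
\end{equation}

Now let $m$ be a free prime for $\cC_q$, and let $U$ be the union of the open discs of radius $\delta h/2$ around the points $p_j^{(m)}$, $j\in\cC_q$. By (\ref{small}), the poles of $\cC_q$ in other rows have distance at least $h$ from these points. So the only poles in $U$ are the centers of the discs, and both (\ref{three}) and (\ref{blaschke}) hold on $\partial U$. For each integer $d\ge0$ the residue theorem gives
$$\frac1{4ih}\int_{\partial U}F_q(z)\Bigl(\frac{z-p^{(m)}}h\Bigr)^d dz
=\sum_{j\in\cC_q}c_j(1+v_j)(u_j+imv_j)^d=:\tau_d(m).$$
The contour has length at most $\pi k\delta h\le4h$, and $|z-p^{(m)}|\le h$ on it. Consequently
$$|\tau_d(m)|\le\exp(Ck^2\log^2k)\,S_{q-1}\,S^{1/(2k)}.$$

Finally, regard
$$\tau_d(m)=\sum_{b=0}^d\binom db\,i^b\mu_{d-b,b}\;m^b$$
as a polynomial in $m$. For $d\le2k-2$ we can interpolate it at $2k-1$ free primes, by Proposition~\ref{free}. The nodes are distinct positive integers not exceeding $M$, so the coefficients of the fundamental Lagrange polynomials are at most $(1+M)^{2k}$ in absolute value. This bounds every moment $\mu_{ab}$ with $a,b<k$ by the right side of (\ref{step}), and the proof is complete.
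\end{proof}

{\sc Examples.} ({\it i}\,) For small $t$ there is a single cluster. Its moments $\mu_{ab}$ with $a,b<k$ all vanish, except for $|\mu_{k-1,0}|=(k-1)!$. Its size is thus independent of $t$.

\smallskip
({\it ii}\,) Again there is a single cluster. Row $1$ only detects the combinations of moments that correspond to powers of $u+iv$. This is the reason for using many rows in the proof.

\smallskip
({\it iii}\,) Here there are two clusters. The prime $3$ is not free for the first one, while all the other odd primes up to $M$ are free.

\section{Level sets and total variation}

\noindent Once the clusters are bounded separately, we can approximate by polynomials on a geometric mesh in the usual way. For $0<\varepsilon\le1$ we write
$$L=k^3\log^2k+\log(1/\varepsilon).$$

\begin{pro}\label{spline}
Let $F$ have $k$ units and $\|F\|\le1$. There is a piecewise polynomial function $P$, with at most $Ck\log L$ pieces of degree at most $CL$, which vanishes on the two unbounded pieces and satisfies $\int_\R|F'-P|\le\varepsilon$.
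\end{pro}

\begin{proof}
Put $T=\nu+2+\log(2k/\varepsilon)$. Define $t_0=0$ and $t_{l+1}=t_l+\frac16\max(1,t_l)$, stopping at the first term $t_*$ that exceeds $T$. This takes at most $C\log L$ steps. For every cluster, mark the real points with local coordinates $\pm t_l$. The marked points cut $\R$ into $N\le Ck\log L$ intervals.

Call a cluster \emph{active} on such an interval $I$ if $I$ lies in $|\zeta|\le t_*$, and let $G_I$ be the sum of the active $G_\cC$. No cluster is active on an unbounded interval. By (\ref{bounds}),
$$\sum_I\int_I|F'-G_I'|\le ke^{\nu-T}\le\varepsilon/2.$$

For real $\zeta_0$, the disc with center $\zeta_0$ and radius $\frac13\max(1,|\zeta_0|)$ is contained in $D$. If $I$ is bounded, with midpoint $x_I$, it follows that $G_I$ is holomorphic and bounded by $ke^\nu$ on the disc $|z-x_I|\le2|I|$. The term of order $n\ge1$ in its Taylor series at $x_I$ then has variation at most $2ke^\nu4^{-n}$ on $I$. On $I$ we let $P$ be the derivative of the Taylor polynomial of degree $d$, so that $\int_I|G_I'-P|\le ke^\nu4^{-d}$. This is at most $\varepsilon/(2N)$ for some $d\le CL$.
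\end{proof}

\begin{thm}\label{levels}
Every sigmoid sum $F$ with $k$ units satisfies
\begin{equation}\label{var}
\Var_\R F\le Ck^4\log^3k\;\|F\|.
\end{equation}
Moreover, for $0<\varepsilon\le1$ there is a set $E\subset\R$ of measure at most $\varepsilon\osc F$ such that, for every $c\notin E$, the equation $F(x)=c$ has at most $CkL\log L$ real solutions. For $\varepsilon=e^{-k^3}$ this bound is at most $Ck^4\log^3k$.
\end{thm}

\begin{proof}
The case of constant $F$ is trivial. Otherwise we add a constant and rescale, so that $\|F\|=1$ and $\osc F=2$, and we take $P$ from Proposition~\ref{spline}. The real line splits into at most $CkL\log L$ open intervals and their endpoints, in such a way that on each interval $P$ is positive, negative, or identically zero.

On such an interval $J$ we have
$$\int_J|P|=\Bigl|\int_JP\Bigr|\le2+\int_J|F'-P|.$$
Summing over $J$, with $\varepsilon=1$, proves (\ref{var}).

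For general $\varepsilon$, let $Z$ consist of the endpoints of the intervals $J$ together with the points where $F'P\le0$, and put $E=F(Z)$. Almost everywhere on $Z$ we have $|F'|\le|F'-P|$, so the measure of $E$ is at most $\int_Z|F'|\le\varepsilon$. Let $c\notin E$. At every solution of $F(x)=c$, the derivative $F'$ is nonzero and has the sign of $P$. At consecutive solutions it has opposite signs. Hence each interval $J$ contains at most one solution.
\end{proof}

{\it Remark.} The theorem bounds the oscillations of $F$ around \emph{every} level $c$, as long as they are not too small. Indeed, if $F$ passes $n$ times between $c-\varepsilon\osc F$ and $c+\varepsilon\osc F$, then some intermediate level lies outside $E$, and so $n\le CkL\log L$. The passages that it does not bound polynomially are those for which $\log(1/\varepsilon)$ exceeds every power of $k$.

\smallskip
{\it Remark.} Theorem~\ref{levels} can also be read as a fewnomial bound. Let $\gamma_j>0$, let $a_j,b_j$ be real, and consider the equation
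$$\prod_{j=1}^k(1+\gamma_jy^{a_j})^{b_j}=\gamma\,y^\lambda,\qquad y>0.$$
The logarithmic derivative of the left side with respect to $x=\log y$ is a sigmoid sum. By Rolle's theorem, the equation has at most $CkL\log L$ solutions for every $\gamma>0$ and every $\lambda\notin E$.

\section{Bounded intervals and the role of depth}

\noindent Networks are usually compared on a bounded interval, outside of which the approximating function may be arbitrarily large. We therefore need a local form of (\ref{var}). It rests on the following inequality of Borwein and Erd\'elyi \cite{BE}. If $f(x)=\alpha_0+\sum_{j=1}^n\alpha_je^{\lambda_jx}$, with $n\ge1$ and real $\alpha_j,\lambda_j$, then
\begin{equation}\label{be}
|f'(x)|\le\frac{2n-1}{\ell-|x|}\,\max_{[-\ell,\ell]}|f|\qquad\text{for }|x|<\ell.
\end{equation}

\begin{pro}\label{local}
There is an increasing sequence $R_k\le\exp(Ck^2)$ such that every sigmoid sum with $k$ units satisfies
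$$\Var_{[-1,1]}F\le Ck^4\log^3k\,\max_{[-R_k,R_k]}|F|.$$
\end{pro}

\begin{proof}
Let $\Gamma=2^{C_0k}$, where the absolute constant $C_0$ is so large that
$$10\cdot12^k/\Gamma\le1/8\qquad\text{and}\qquad ke^{\nu+1-\Gamma}\le1/8.$$
Put $R_k=\Gamma^{3k+2}$, and assume that $|F|\le1$ on $[-R_k,R_k]$.

One of the $k+1$ numbers $\rho=1,\Gamma^3,\ldots,\Gamma^{3k}$ is such that no $p_j$ satisfies $\rho<|p_j|\le\Gamma^3\rho$. Write $F=F_{\rm in}+F_{\rm out}$, where $F_{\rm in}$ contains the units with $|p_j|\le\rho$, and distribute the constant so that $F_{\rm in}(0)=0$. Put $H=\|F_{\rm in}\|$ and $\ell=\Gamma^2\rho$. Then $|F_{\rm out}|\le1+H$ on $[-\ell,\ell]$.

Each outer unit can be written $\pm(1-e_j)/(1+e_j)$ with $e_j(x)=\exp(\mp\pi(x-\xi_j)/h_j)$, and we choose the sign so that $e_j(0)\le1$. Since $|p_j|>4\ell$, either $h_j\ge2\ell$ or $|\xi_j|\ge2\ell$. In the first case we have $e_j\le e^{\pi/2}<5$ and $|e_j'|/(1+e_j)\le2/\ell$ on $[-\ell,\ell]$. In the second case we have $e_j\le1$ and $|e_j'|\le(\pi/h_j)e^{-\pi\ell/h_j}\le1/\ell$ there. The product $\Pi=\prod(1+e_j)$ over the outer units thus satisfies
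$$1\le\Pi\le6^k\qquad\text{and}\qquad|\Pi'/\Pi|\le2k/\ell\qquad\text{on }[-\ell,\ell].$$
Now $\Pi F_{\rm out}$ is a real exponential sum with at most $2^k$ terms, so (\ref{be}) gives
$$|F_{\rm out}'(x)|\le(4\cdot12^k+2k)\,\frac{1+H}\ell\le5\cdot12^k\,\frac{1+H}\ell\qquad\text{for }|x|\le\ell/2.$$
The variation of $F_{\rm out}$ on $J=[-\Gamma\rho,\Gamma\rho]$ is therefore at most $(1+H)/8$. In particular, $|F_{\rm in}|\le2+(1+H)/8$ on $J$.

At real points outside $J$, the local coordinate of every cluster of $F_{\rm in}$ has modulus at least $\Gamma-1$. By Theorem~\ref{sep}, the variation of $F_{\rm in}$ outside $J$ is at most $ke^{\nu+1-\Gamma}H\le H/8$. We conclude that
$$H\le2+(1+H)/8+H/8,$$
and hence $H\le3$. It remains to apply (\ref{var}) to $F_{\rm in}$, and to recall that $[-1,1]\subset J$.
\end{proof}

Consider now the function
$$g(x)=2\tanh(4x+2)-2\tanh(4x-2)-2.$$
Its $n$-th iterate $g^{\circ n}$ is computed by a network with $n$ hidden layers of two units each. The same is true of the rescaled function $f_n(x)=g^{\circ n}(R_{2^n}x)$.

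\begin{thm}\label{depth}
If a sigmoid sum $F$ with $k$ units satisfies $|F-f_n|\le1/2$ on $[-1,1]$, then
$$k\ \ge\ \frac{2^{n/4}}{C\,n^{3/4}}.$$
The same conclusion holds if $|F-g^{\circ n}|\le1/2$ on $\R$.
\end{thm}

\begin{proof}
We have $|g|<2$, $\,g(0)>1$, and $g(\pm1)<-1$. The images under $g$ of both $[-1,0]$ and $[0,1]$ therefore contain $[-1,1]$. By induction, $[-1,1]$ contains $2^n$ intervals with disjoint interiors, on each of which $g^{\circ n}$ takes both of the values $\pm1$.

We may assume that $k\le2^n$. Under the first hypothesis put $\tilde F(x)=F(x/R_{2^n})$, and under the second put $\tilde F=F$. In both cases $\tilde F$ is a sigmoid sum with $k$ units that is within $1/2$ of $g^{\circ n}$ on $[-R_k,R_k]$. It is bounded by $5/2$ on that interval, and its variation on $[-1,1]$ is at least $2^n$. Proposition~\ref{local} now gives $2^n\le Ck^4\log^3k\le Ck^4n^3$.
\end{proof}

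{\it Remark.} The restriction to a line of a network $\Phi$ with $d$ inputs and one hidden layer of $k$ units is a sigmoid sum. If $|\Phi|\le1$ on $\R^d$, then (\ref{var}), applied along lines parallel to the coordinate axes, gives $\int_{[0,1]^d}|\nabla\Phi|\le Cdk^4\log^3k$. By the coarea formula, the same bound holds for the area of the decision boundary $\{\Phi=c\}$ in the unit cube, averaged over $c\in[-1,1]$. No arithmetic condition on the weights is needed.

\end{document}
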